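\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\makeatletter
\let\c@equation\c@subsection
\makeatother
\renewcommand{\theequation}{\thesubsection}

\newcommand{\Si}{\Sigma^\infty}
\newcommand{\Om}{\Omega^\infty}
\newcommand{\Omt}{\tilde{\Omega}^\infty}
\newcommand{\Kt}{\tilde{\mathsf{K}}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\coAlg}{{\mathsf{coAlg}_{\tilde{\mathsf{K}}}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{\mathbf{Hom}}

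\title{Suspension spectra and geometric realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blomquist and Harper proved that the suspension spectrum functor identifies
the homotopy theory of $1$-connected pointed spaces with that of $1$-connected
coalgebra spectra over the comonad $\Si\Om$. We give a short proof of their
theorem, including the completion theorem that they quote for the derived unit.
The proof uses no higher Blakers-Massey theorems, spectral sequences, or
calculus of functors. Its estimates come from the Freudenthal suspension
theorem and one observation: a functor that preserves geometric realizations,
and has highly connected values, raises the connectivity of maps.
\end{abstract}

\maketitle

\section{Introduction}

Spaces and maps are pointed throughout, and a map is $k$-connected if its
homotopy fibers are $(k-1)$-connected. The main theorem is stated in the setting
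of Blomquist-Harper \cite{BH}, for simplicial sets and symmetric spectra; the
definitions are collected in Section \ref{sec:background}. The homotopical
arguments take place in the associated $\infty$-category of pointed spaces
\cite{HTT}. Thus limits, fiber products, and realizations are the homotopy
invariant ones, and functors preserve weak equivalences.

\subsection{The stabilization map and its iterates}

Write $\Omt$ for the derived $0$-th space functor on spectra, and put
\[
  Q=\Omt\Si,\qquad\qquad \Kt=\Si\Omt .
\]
The stabilization map $\eta\colon X\to QX$ makes $\Si X$ into a coalgebra over
$\Kt$. In the other direction, a $\Kt$-coalgebra $Y$ has a cosimplicial cobar
construction
\[
\xymatrix{
  \CC(Y)\colon\quad \Omt Y\ar@<0.5ex>[r]\ar@<-0.5ex>[r] &
  Q\Omt Y\ar@<1ex>[r]\ar[r]\ar@<-1ex>[r] &
  Q^2\Omt Y\ \cdots
}
\]
whose homotopy limit is the candidate for a space with suspension spectrum $Y$.
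When $Y=\Si X$, this is the resolution of $X$ obtained by iterating $\eta$, and
its homotopy limit is the $Q$-completion of $X$.

\subsection{The main result}

Our purpose is to give an elementary proof of the main theorem of \cite{BH}.

\begin{thm}[Blomquist-Harper]
\label{thm:main}
For pointed spaces $X$ and $\Kt$-coalgebra spectra $Y$ there is a derived
adjunction
\begin{equation}
\label{eq:adjunction}
  \Map_\coAlg(\Si X,Y)\simeq\Map(X,\holim_\Delta\CC(Y)).
\end{equation}
It restricts to a derived equivalence between the $1$-connected objects on the
two sides, in the following sense.
\begin{itemize}
\item[(a)] For every $1$-connected $\Kt$-coalgebra $Y$, the space
$\holim_\Delta\CC(Y)$ is $1$-connected and the derived counit
$\Si\holim_\Delta\CC(Y)\to Y$ is a weak equivalence.
\item[(b)] For every $1$-connected space $X'$, the derived unit
$X'\to\holim_\Delta\CC(\Si X')$, which is the $Q$-completion map, is a weak
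equivalence. Consequently, for every pointed space $X$, so is
\[
  \Si\colon\Map(X,X')\longrightarrow\Map_\coAlg(\Si X,\Si X').
\]
\end{itemize}
Here $\Map$ without a subscript is the derived mapping space of pointed spaces.
\end{thm}

The same argument gives the $\infty$-categorical form of the theorem.

\begin{cor}
\label{cor:comonadic}
The functor $\Si$, from the $\infty$-category of $1$-connected pointed spaces to
that of $1$-connected spectra, is comonadic.
\end{cor}

\subsection{Strategy and related work}

The proof in \cite{BH}, later incorporated into \cite{BH_published}, commutes
$\Si$ past the finite stages of the $\mathrm{Tot}$ tower up to a controlled
error. It rests on a higher stabilization theorem for cubical diagrams, on
Goodwillie's higher Blakers-Massey theorem and its dual \cite{Goodwillie}, and on
a comparison of coface cubes with codegeneracy cubes. Part (b) is quoted there
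from Carlsson \cite{Carlsson} and Arone-Kankaanrinta \cite{AK}, and is also
recovered from the cubical estimates.

Heuts \cite{Heuts_Goodwillie} records Corollary \ref{cor:comonadic} as a
well-known application of the Barr-Beck-Lurie theorem. On that route one must
still commute $\Si$ with certain cosimplicial limits; the general tool for such
questions is Bousfield's convergence theory for the homology spectral sequence
of a cosimplicial space \cite{Bousfield}. The survey
\cite[Section 2]{Heuts_Lie} sketches an approach through the completion theorem,
by Postnikov induction. Note that (a) needs more than a formal deduction from
(b): restricting $\Si$ to $1$-connected $H$-spaces keeps both the comonad and the
completion theorem, but removes $\Si S^2$ from the essential image.

We use none of these results. We filter the identity functor by functors $D_n$
whose layers depend on a space $X$ only through $QX$. This is the derivation
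construction of Bousfield-Kan \cite{BK_ss}, with $Q$ in place of a ring; the
spaces $D_nX$ are the total fibers of the cubes of iterated stabilization maps
in \cite{BH}. Each $D_n$ preserves realizations. This allows us to convert a
connectivity estimate for $D_n$ on spaces into one on maps, and the estimate on
maps, applied to $\eta$, is the estimate for $D_{n+1}$ on spaces. The induction
therefore never has to pass to squares or higher cubes.

The principle that functors compatible with realization preserve connectivity is
an old one, going back to Dold-Puppe \cite{DP}; see Mauer-Oats \cite{MO} for the
role of such functors in Goodwillie calculus. Compatibility of monadic
resolutions with realization is also used by Bachmann-Engelmann-Mattis
\cite{BEM}, who extend the principal fibration lemma of \cite{BK} to
$\infty$-topoi and deduce completion theorems. What we add is the induction just
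described, together with the argument below, which yields both halves of
Theorem \ref{thm:main} at once.

\subsection{Commuting stabilization with a cosimplicial limit}

As in \cite{BH}, the point is to move stabilization inside a homotopy limit. We
show that the comparison map
\[
  g\colon Q\holim_\Delta\CC(Y)\longrightarrow\holim_\Delta Q\,\CC(Y)
\]
improves its own connectivity: if $g$ is $m$-connected, then applying the
functors $D_n$ to $g$ shows that it is $(m+2)$-connected.

\subsection{Organization of the paper}

Section \ref{sec:outline} states two technical theorems and deduces the main
result from them. They are proved in Section \ref{sec:analysis}, which is
independent of coalgebras. Section \ref{sec:background} contains the definitions
from \cite{BH} and the formal verification of \eqref{eq:adjunction}.

\section{Outline of the argument}
\label{sec:outline}

\begin{defn}
Let $D_0$ be the identity functor of pointed spaces, and define $D_{n+1}$ by the
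natural fiber sequence
\begin{equation}
\label{eq:D}
  D_{n+1}X\longrightarrow D_nX\xrightarrow{\ D_n\eta\ }D_n(QX).
\end{equation}
\end{defn}

A cosimplicial space is \emph{split} if it has a coaugmentation with extra
codegeneracies. The coaugmentation then identifies its source with the homotopy
limit \cite[6.1.3.16]{HTT}. Every functor carries split objects to split
objects, and so preserves this limit.

We prove the next two theorems in Section \ref{sec:analysis}.

\begin{thm}
\label{thm:estimates}
Let $n\geq 0$ and $m\geq 1$. The functor $D_n$ sends $1$-connected spaces to
$(n+1)$-connected spaces, and it sends $m$-connected maps between $1$-connected
spaces to $(m+n)$-connected maps.
\end{thm}

\begin{thm}
\label{thm:commute}
Let $Z$ be an objectwise $1$-connected cosimplicial pointed space. Suppose that
$QZ$ is split, with coaugmentation $W\to QZ$. Then $X=\holim_\Delta Z$ is
$1$-connected, and the comparison map
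\[
  g\colon QX\longrightarrow\holim_\Delta QZ\simeq W
\]
is a weak equivalence.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The adjunction is Proposition \ref{prop:adjunction}.

For part (a), put $Z=\CC(Y)$ and $W=\Omt Y$. Each $Z^n=Q^nW$ is $1$-connected.
By the formulas \eqref{eq:structure}, $QZ$ is obtained from $Z$ by shifting
degrees by one and omitting $d^0$ and $s^0$. It is therefore split, with
coaugmentation $d^1\colon W\to QW$ and with the maps $s^0$ as extra
codegeneracies. By Theorem \ref{thm:commute}, $X=\holim_\Delta Z$ is
$1$-connected and $g\colon QX\to W$ is a weak equivalence.

Let $p\colon X\to Z^0=W$ be the projection. By the definition of $g$ we have
$d^1g\simeq Qp$, and hence
\[
  g\simeq s^0\circ Qp .
\]
The right-hand side is $\Omt$ applied to the derived counit $\Si X\to Y$; see
\eqref{eq:counit}. Both spectra are connective, so the counit is a weak
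equivalence.

For part (b), apply the above to $Y=\Si X'$, and let $u\colon X'\to X$ be the
derived unit. Here $pu\simeq\eta$ and $d^1=Q\eta$, so
\[
  g\circ Qu\simeq s^0\circ Q\eta=\id .
\]
Thus $Qu$, and with it $\Si u$, is a weak equivalence. So $u$ is a homology
isomorphism between $1$-connected spaces, and is a weak equivalence by
Whitehead's theorem. Under \eqref{eq:adjunction}, the map that $\Si$ induces on
mapping spaces is composition with $u$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:comonadic}]
By the Barr-Beck-Lurie theorem \cite[4.7.3.5]{HA}, it suffices that $\Si$ be
conservative, and that cosimplicial objects $Z$ with $\Si Z$ split have limits
which $\Si$ preserves. The first condition is Whitehead's theorem. For the
second, let $Y\to\Si Z$ be the coaugmentation. Then $\Om Y\to QZ$ is split. By
Theorem \ref{thm:commute}, the limit $X$ of $Z$ in spaces is $1$-connected, and
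the map $\Si X\to Y$ of connective spectra becomes an equivalence after applying
$\Om$.
\end{proof}

\section{Homotopical analysis}
\label{sec:analysis}

\subsection{Classical input}

Write $|A_\bullet|$ for the realization of a simplicial space. Besides the Milnor
exact sequence for a tower \cite[IX.3.1]{BK}, we need four standard facts.

\begin{itemize}
\item[(F1)] If $X$ is $1$-connected, then $\eta\colon X\to QX$ is $3$-connected
(Freudenthal). In particular, $QX$ is $1$-connected.
\item[(F2)] If a map of simplicial spaces is a weak equivalence in degree $0$ and
is $k$-connected in every degree, then its realization is $(k+1)$-connected
\cite[2.4]{ERW}.
\item[(F3)] If $A_\bullet\to B_\bullet$ is a map of objectwise connected
simplicial pointed spaces, then the natural map
$|\hofib(A_\bullet\to B_\bullet)|\to\hofib(|A_\bullet|\to|B_\bullet|)$ is a weak
equivalence \cite[B.4]{BF}.
\item[(F4)] If $A\to B$ is onto on $\pi_0$, then $B$ is the realization of the
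\v{C}ech nerve $A_q=A\times_B\cdots\times_BA$, with $q+1$ factors
\cite[6.2.3.5, 7.2.1.15]{HTT}.
\end{itemize}

We say that a functor $G$ \emph{preserves realizations} if
$|GA_\bullet|\to G|A_\bullet|$ is a weak equivalence for every objectwise
$1$-connected $A_\bullet$. By (F3), looping commutes with the realization of
objectwise connected simplicial spaces. Suspension and sequential homotopy
colimits commute with all realizations. Hence each $\Omega^r\Sigma^r$ preserves
realizations, and so does $Q\simeq\hocolim_r\Omega^r\Sigma^r$.

\subsection{Realizations and connectivity}

The following proposition takes the place of the cubical estimates in \cite{BH}.

\begin{prop}
\label{prop:key}
Let $n\geq 0$, and let $G$ be a functor from $1$-connected pointed spaces to
$(n+1)$-connected pointed spaces that preserves realizations. If $f\colon A\to B$
is an $m$-connected map between $1$-connected spaces, $m\geq 1$, then $Gf$ is
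$(m+n)$-connected.
\end{prop}

\begin{proof}
We use induction on $m$. The case $m=1$ holds because every map between
$(n+1)$-connected spaces is $(n+1)$-connected.

Let $m\geq 2$, and let $A_\bullet$ be the \v{C}ech nerve of $f$. The first
projection $A_q\to A$ has fiber $(\hofib f)^q$, so it is $m$-connected. It follows
that $A_q$ is $1$-connected, and that the diagonal $A\to A_q$, being a section of
this projection, is $(m-1)$-connected.

The diagonals form a map from the constant simplicial space $A$ to $A_\bullet$.
After applying $G$, this map is the identity in degree $0$, and by induction it is
$(m+n-1)$-connected in every degree. By (F2), the map
\[
  GA\longrightarrow|GA_\bullet|\simeq G|A_\bullet|\simeq GB
\]
is $(m+n)$-connected, where the last equivalence is (F4). This map is $Gf$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:estimates}]
It is enough to show that $D_n$ satisfies the hypotheses of Proposition
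\ref{prop:key}, that is, it preserves realizations and has $(n+1)$-connected
values on $1$-connected spaces. This is clear for $n=0$. Assume it for $n$.

If $X$ is $1$-connected, then $D_n\eta\colon D_nX\to D_nQX$ is $(n+3)$-connected
by (F1) and Proposition \ref{prop:key}. So its fiber $D_{n+1}X$ is
$(n+2)$-connected. The functors $D_n$ and $D_nQ$ preserve realizations and have
connected values, so $D_{n+1}$ preserves realizations by (F3).
\end{proof}

\subsection{Homotopy limits}

It remains to compare the sequences \eqref{eq:D} for a cosimplicial space with
those for its homotopy limit.

\begin{proof}[Proof of Theorem \ref{thm:commute}]
The space $W$ is a retract of $QZ^0$, so it is $1$-connected. Put
$E_n=\holim_\Delta D_nZ$; in particular, $E_0=X$. Since $QZ$ is split,
$\holim_\Delta D_nQZ\simeq D_nW$. The comparison maps $c_n\colon D_nX\to E_n$
therefore fit into maps of fiber sequences
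\begin{equation}
\label{eq:ladder}
\vcenter{\xymatrix{
  D_{n+1}X\ar[r]\ar[d]_-{c_{n+1}} & D_nX\ar[r]\ar[d]_-{c_n} &
  D_nQX\ar[d]^-{D_ng}\\
  E_{n+1}\ar[r] & E_n\ar[r] & D_nW
}}
\end{equation}
in which $c_0$ is the identity.

\emph{Step 1: $E_n$ is $(n+1)$-connected.} By Theorem \ref{thm:estimates}, the
connectivity of $D_kZ^q$ tends to infinity with $k$. So $\holim_kD_kZ^q\simeq *$
for each $q$, and interchanging limits gives $\holim_kE_k\simeq *$.

Fix $0\leq i\leq n+1$. For $k\geq n$ we have $\pi_iD_kW=0$ by Theorem
\ref{thm:estimates}, so $\pi_iE_{k+1}\to\pi_iE_k$ is onto by the bottom row of
\eqref{eq:ladder}. Together with the Milnor sequence, this shows that both maps in
\[
  0=\pi_i\holim_kE_k\longrightarrow\lim\nolimits_k\pi_iE_k
  \longrightarrow\pi_iE_n
\]
are onto. Hence $\pi_iE_n=0$. In particular, $X$ is $1$-connected.

\emph{Step 2: if $g$ is $m$-connected, $m\geq 1$, then it is $(m+2)$-connected.}
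Put $P_n=\hofib c_n$. Taking vertical fibers in \eqref{eq:ladder} gives fiber
sequences
\begin{equation}
\label{eq:P}
  P_{n+1}\longrightarrow P_n\longrightarrow\hofib(D_ng).
\end{equation}
The source and target of $c_m$ are $(m+1)$-connected, by Theorem
\ref{thm:estimates} and Step 1, so $P_m$ is $m$-connected. For $n\geq 1$, the base
of \eqref{eq:P} is $m$-connected, by Theorem \ref{thm:estimates} applied to $g$.
Descending induction from $n=m$ now shows that $P_1$ is $m$-connected.

On the other hand $P_0\simeq *$, so \eqref{eq:P} for $n=0$ gives
$P_1\simeq\Omega\hofib g$. As $\hofib g$ is connected, it must be
$(m+1)$-connected. This proves Step 2.

Finally, $g$ is a map between $1$-connected spaces, so it is $1$-connected. By
Step 2 it is $m$-connected for every $m$.
\end{proof}

\begin{rem}
All that this section uses about $\eta\colon\id\to Q$ is (F1) and the fact that
$Q$ preserves realizations. Theorems \ref{thm:estimates} and \ref{thm:commute}
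therefore hold, with the same proofs, when $Q$ is replaced by $\Omega^r\Sigma^r$
for $r\geq 1$, or by the reduced free abelian group functor $\tilde{\mathbb Z}$;
in the latter case (F1) is the Hurewicz theorem. These are the functors studied
in \cite{BH_iterated} and \cite{BH_chains}.
\end{rem}

\section{Background on coalgebras and the derived adjunction}
\label{sec:background}

This section is formal. We recall the point-set definitions of \cite{BH}, which
follow Arone-Ching \cite{AC} and Blumberg-Riehl \cite{BR}, and check the
identifications used in Section \ref{sec:outline}.

\subsection{Coalgebras and the cobar construction}

Let $F$ be a simplicial fibrant replacement monad on symmetric spectra
\cite[6.1]{BR}, with unit $\iota$ and multiplication $\mu$; both are weak
equivalences. Put $\Omt=\Om F$, so that $Q=\Om F\Si$ and $\Kt=\Si\Om F$. The map
$\eta$ is adjoint to $\iota\colon\Si X\to F\Si X$. The counit of $(\Si,\Om)$ gives
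maps $\varepsilon\colon\Kt V\to FV$, and we put
$\alpha=\mu\circ F\varepsilon\colon F\Kt V\to FV$.

A \emph{$\Kt$-coalgebra} is a spectrum $Y$ with a map $\delta\colon Y\to\Kt Y$
satisfying
\[
  \Kt\delta\circ\delta=\Si\eta_{\Omt Y}\circ\delta,
  \qquad\qquad
  \alpha\circ F\delta=\id_{FY}.
\]
It is $1$-connected if $\pi_iFY=0$ for all integers $i\leq 1$. The coalgebra
structure on $\Si X$ is $\delta=\Si\eta$.

The cobar construction has $\CC(Y)^n=\Omt\Kt^nY=Q^n\Omt Y$. Its cofaces
$\CC(Y)^n\to\CC(Y)^{n+1}$ and codegeneracies $\CC(Y)^{n+1}\to\CC(Y)^n$ are
\begin{equation}
\label{eq:structure}
  d^i=Q^i\eta,\qquad s^i=Q^i\Om\alpha\qquad(0\leq i\leq n),
  \qquad d^{n+1}=Q^n\Omt\delta .
\end{equation}
In particular, $Q\,\CC(Y)^n=\CC(Y)^{n+1}$, $Qd^i=d^{i+1}$, and $Qs^i=s^{i+1}$.

\subsection{Derived coalgebra maps}

Write $\Hom$ for simplicial mapping spaces. For coalgebras $Y'$ and $Y$, the space
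$\Map_\coAlg(Y',Y)$ is the restricted totalization of the objectwise realization
of $\Hom(Y',F\Kt^\bullet Y)$; only cofaces enter into this construction. For
$i\geq 1$, the coface $d^i$ is composition with the map of spectra whose $0$-th
space is the map $d^i$ of \eqref{eq:structure}. The coface $d^0$ sends
$f\colon Y'\to FV$, where $V=\Kt^nY$, to
\[
  Y'\xrightarrow{\ \delta\ }\Kt Y'
  \xrightarrow{\ \Si\Om(\mu\circ Ff)\ }\Kt V
  \xrightarrow{\ \iota\ }F\Kt V .
\]
A derived coalgebra map is by definition a weak equivalence if its underlying map
$Y'\to FY$, the component in cosimplicial degree $0$, is one.

\begin{prop}
\label{prop:adjunction}
There is a natural zigzag of weak equivalences \eqref{eq:adjunction}.
\end{prop}

\begin{proof}
The simplicial adjunction $(\Si,\Om)$ gives isomorphisms of Kan complexes
\[
  \Hom(\Si X,F\Kt^nY)\cong\Hom(X,\CC(Y)^n),\qquad f\mapsto f^\flat .
\]
By naturality they commute with $d^i$ for $i\geq 1$. Since
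$\mu\circ Ff\circ\iota=f$, we have $\Om(\mu\circ Ff)\circ\eta=f^\flat$. Hence
$d^0f=\iota\circ\Si f^\flat$, whose adjoint is $\eta\circ f^\flat=d^0f^\flat$. The
same calculation applies to higher simplices, because all the functors and
transformations involved are simplicial. Restricted totalization computes
$\holim_\Delta$ \cite[6.5.3.7]{HTT}, and $\Map(X,-)$ preserves homotopy limits.
\end{proof}

\subsection{The unit and counit}

Under \eqref{eq:adjunction}, the coalgebra map $\Si h$ induced by
$h\colon X\to X'$ corresponds to $h$ followed by the coaugmentation
$\eta\colon X'\to\CC(\Si X')$. Thus the derived unit $u$ is the $Q$-completion
map, and $\Si$ acts on mapping spaces as composition with $u$.

The derived counit corresponds to the identity of $X=\holim_\Delta\CC(Y)$. Its
underlying map is therefore the adjoint $e=\varepsilon\circ\Si p\colon\Si X\to FY$
of the projection $p\colon X\to\Omt Y$, and
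\begin{equation}
\label{eq:counit}
  s^0\circ Qp=\Om(\mu\circ F\varepsilon\circ F\Si p)=\Om\mu\circ\Omt e .
\end{equation}
Since $\Om\mu\colon\Omt FY\to\Omt Y$ is a weak equivalence, this identifies
$s^0\circ Qp$ with $\Omt e$, as was used in the proof of Theorem \ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{AC}
G.~Arone and M.~Ching, \emph{A classification of Taylor towers of functors of
spaces and spectra}, Adv. Math. 272 (2015), 471--552.

\bibitem{AK}
G.~Arone and M.~Kankaanrinta, \emph{A functorial model for iterated Snaith
splitting with applications to calculus of functors}, Fields Inst. Commun. 19
(1998), 1--30.

\bibitem{BEM}
T.~Bachmann, A.~Engelmann, and K.~Mattis, \emph{Monadic resolutions for
generalized spaces}, arXiv:2511.07064.

\bibitem{BH}
J.~R. Blomquist and J.~E. Harper, \emph{Suspension spectra and higher
stabilization}, arXiv:1612.08623.

\bibitem{BH_published}
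J.~R. Blomquist and J.~E. Harper, \emph{Higher stabilization and higher
Freudenthal suspension}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem{BH_iterated}
J.~R. Blomquist and J.~E. Harper, \emph{Iterated suspension spaces and higher
Freudenthal suspension}, arXiv:1612.08622.

\bibitem{BH_chains}
J.~R. Blomquist and J.~E. Harper, \emph{Integral chains and Bousfield-Kan
completion}, arXiv:1611.04157.

\bibitem{BR}
A.~J. Blumberg and E.~Riehl, \emph{Homotopical resolutions associated to
deformable adjunctions}, Algebr. Geom. Topol. 14 (2014), 3021--3048.

\bibitem{Bousfield}
A.~K. Bousfield, \emph{On the homology spectral sequence of a cosimplicial
space}, Amer. J. Math. 109 (1987), 361--394.

\bibitem{BF}
A.~K. Bousfield and E.~M. Friedlander, \emph{Homotopy theory of $\Gamma$-spaces,
spectra, and bisimplicial sets}, Lecture Notes in Math. 658, Springer, 1978,
80--130.

\bibitem{BK}
A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and
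localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{BK_ss}
A.~K. Bousfield and D.~M. Kan, \emph{The homotopy spectral sequence of a space
with coefficients in a ring}, Topology 11 (1972), 79--106.

\bibitem{Carlsson}
G.~Carlsson, \emph{Equivariant stable homotopy and Sullivan's conjecture},
Invent. Math. 103 (1991), 497--525.

\bibitem{DP}
A.~Dold and D.~Puppe, \emph{Homologie nicht-additiver Funktoren. Anwendungen},
Ann. Inst. Fourier 11 (1961), 201--312.

\bibitem{ERW}
J.~Ebert and O.~Randal-Williams, \emph{Semisimplicial spaces}, Algebr. Geom.
Topol. 19 (2019), 2099--2150.

\bibitem{Goodwillie}
T.~G. Goodwillie, \emph{Calculus II: Analytic functors}, $K$-Theory 5 (1992),
295--332.

\bibitem{Heuts_Goodwillie}
G.~Heuts, \emph{Goodwillie approximations to higher categories}, Mem. Amer. Math.
Soc. 272 (2021); arXiv:1510.03304.

\bibitem{Heuts_Lie}
G.~Heuts, \emph{Lie algebra models for unstable homotopy theory}, in Handbook of
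Homotopy Theory, CRC Press, 2020; arXiv:1907.13055.

\bibitem{HTT}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton Univ.
Press, 2009.

\bibitem{HA}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{MO}
A.~Mauer-Oats, \emph{Goodwillie calculi}, arXiv:1304.5662.

\end{thebibliography}

\end{document}
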